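\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Sym}{\mathrm{Sym}}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}
\newtheorem{thm}[lma]{Theorem}
\newtheorem*{Thm}{Theorem}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{prd}[lma]{Proposition-Definition}

\begin{document}
\title[Reconstruction from unordered theta hyperplanes]{Two-adic reconstruction
of generic curves of every genus from their unordered theta hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of Caporaso and Sernesi, the unordered set of theta hyperplanes
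determines a general canonical curve. The published procedures that compute
the curve stop at genus $7$, and they require the hyperplanes to be ordered by
a level $2$ structure. We give an algorithm that works in every genus and
requires no ordering. It is $2$-adic, and it applies to every curve whose
reduction modulo $2$ satisfies an explicit generic condition. It computes the
curve to any prescribed precision, in a number of operations nearly linear in
the number of hyperplanes. The same method recovers the ordering.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A general canonical curve of genus $g$ in characteristic $0$ has
$N=2^{g-1}(2^g-1)$ hyperplanes that are tangent to it wherever they meet it.
These \emph{theta hyperplanes} correspond to the odd theta characteristics.
For $g=3$ they are the $28$ bitangents of a plane quartic, and the formulas of
Aronhold \cite{A} and Coble \cite{Co} give the quartic in terms of suitably
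labelled bitangents; see also \cite{L1}.

Caporaso and Sernesi \cite{CS1}, \cite{CS2} proved that in every genus a
general curve is determined by the \emph{unordered} set of its theta
hyperplanes. Their proof is by degeneration and does not produce the curve.
Effective results for generic curves were obtained by Lehavi in genus $4$
\cite{L2} (see also \cite{CKRS}) and genus $5$ \cite{L3}, and by \c{C}elik and
Lehavi in genera $6$ and $7$ \cite{CL}. These results rest on linear relations
inside Steiner systems. They therefore take the level $2$ structure as part of
the input, and the dimension count behind them is vacuous from genus $9$ on
\cite[Section 2]{CL}. Here we dispense with both the bound on the genus and
the ordering, by using the $2$-adic geometry of the configuration.

We fix $g\geq3$ and put $n=g-1$. Canonical curves are smooth and
non-hyperelliptic. In any characteristic, a theta hyperplane is a hyperplane
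that cuts out a divisor $2D$, and the points of $D$ are its \emph{contact
points}. Our ground field is $\BC_2$, the completion of $\ol{\BQ}_2$, with
valuation ring $R$, maximal ideal $\fm$ and residue field $k=\ol{\BF}_2$. We
write $R_j=R/2^jR$, and a bar denotes reduction modulo $\fm$.

We call a canonical curve $C\subset\BP^n_{\BC_2}$ \emph{$2$-generic} if, in
suitable coordinates, it is the generic fibre of a smooth curve
$\cC\subset\BP^n_R$ such that
\begin{quote}
the special fibre $\ol{C}$ is a canonical curve with exactly $2^g-1$ theta
hyperplanes, each of which has $n$ distinct contact points.
\end{quote}
We denote by $M$ the lattice of linear forms spanned over $R$ by these
coordinates. The general curve over $k$ satisfies the displayed condition.
Consequently a very general complex curve is $2$-generic under a suitable
isomorphism $\BC\cong\BC_2$ (Proposition \ref{prp:generic}).

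The theta hyperplanes of $C$ with a given reduction will be called a
\emph{cluster}. Our first theorem shows that a cluster carries an intrinsic
additive structure, and that its second differences give the contact points.

\begin{thm}\label{thm:cluster}
Let $C$ be $2$-generic. Let $l\in M\smallsetminus\fm M$ be a theta hyperplane
of $C$, and write $M=Rl\oplus A$.
\begin{enumerate}
\item\label{it:cluster}
The theta hyperplanes of $C$ form $2^g-1$ clusters of $2^n$ elements each. The
cluster of $l$ is $\{l+4a: a\in W\}$, where $W\subset A$ maps bijectively onto
a subgroup of $A/2A$. If $a_1,\dots,a_n\in W$ give an $\BF_2$-basis of this
subgroup, then they are an $R$-basis of $A$.
\item\label{it:det}
For $i\neq h$ let $a_{ih}$ be the element of $W$ congruent to $a_i+a_h$
modulo $2$. Define a symmetric matrix $\Gamma$ of linear forms by
\[
 \Gamma_{ii}=a_i,\qquad \Gamma_{ih}=\tfrac12(a_{ih}-a_i-a_h).
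\]
Then, up to a unit,
\[
 \det\Gamma\equiv\xi_1\xi_2\cdots\xi_n \pmod 2,
\]
where $\xi_1,\dots,\xi_n$ is a basis of $A$ dual to the $n$ contact points
of $l$.
\end{enumerate}
\end{thm}

The reason for this formula is that a cluster is a complete intersection, with
one equation for each contact point. Modulo $4$ each equation says that one
linear form on $A$ is the square of another. The nondegeneracy of these
equations comes from the following classical facts.

\begin{Thm}[see \cite{Se}, \cite{SV}]
Let $X$ be a smooth projective curve over $k$ of genus $g$ and $2$-rank
$f\leq g$. The regular logarithmic differentials $du/u$ on $X$ form an
$\BF_2$-space of dimension $f$, and a basis of this space is linearly
independent over $k$. The divisors of the nonzero ones are even, and their
halves represent all but one of the $2^f$ theta characteristics of $X$. If $X$
is ordinary, i.e.\ $f=g$, then the remaining theta characteristic is not
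effective, and no nonzero regular differential is exact.
\end{Thm}

The terms neglected in Theorem \ref{thm:cluster} are divisible by $4$, so an
approximation to the curve determines them to a higher precision. This leads
to an iteration that gains one binary digit at each step. To state the result,
recall that four distinct odd theta characteristics form a \emph{syzygetic
tetrad} if their sum is $2K_C$. By an \emph{operation} we mean an arithmetic
operation, a comparison of absolute values, or the extraction modulo $2$ of
the roots of a monic polynomial of degree $n$ with separable reduction.

\begin{thm}\label{thm:algorithm}
Suppose we are given the unordered set of theta hyperplanes of a $2$-generic
curve $C$ of any genus $g\geq3$, in arbitrary coordinates.
\begin{enumerate}
\item\label{it:curve}
The algorithm of Section \ref{sec:algorithm} computes the lattice $M$ up to a
scalar and, for any $j\geq1$, equations for $\cC$ modulo $2^j$. It makes
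random choices, its output is always correct, and its expected number of
operations is
\[
 N\cdot g^{O(1)}+(gj)^{O(1)}.
\]
Once $M$ is found, it uses the hyperplanes only modulo $2^{j+3}$. In
particular, two $2$-generic curves with the same set of theta hyperplanes are
equal.
\item\label{it:order}
The hyperplanes modulo $32$ effectively determine all the syzygetic tetrads,
and hence all the Steiner systems with their division into pairs.
\end{enumerate}
\end{thm}

Since $g=O(\log N)$, the cost in part \ref{it:curve} at a fixed precision is
that of reading the input, up to logarithmic factors. Part \ref{it:order}
supplies the input assumed in \cite{L2}, \cite{L3} and \cite{CL}.

The method has limits. It uses the $2$-adic absolute value in an essential
way, so it cannot be run on floating point complex data. Our hypothesis is
Zariski open for the reduction of the curve, not for the curve itself, and the
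uniqueness in part \ref{it:curve} is uniqueness among $2$-generic curves. We
do not settle the question raised in \cite{CS1} of whether \emph{every}
canonical curve is determined by its unordered theta hyperplanes.

The collision of theta hyperplanes modulo $2$ is well known; see \cite{PT},
and \cite{Ri} for $2$-adic computations with bitangents. The factor $4$ in
Theorem \ref{thm:cluster} has a hyperelliptic precedent: on curves with good
ordinary reduction the branch points come in pairs at distance $|4|$
\cite{DM}. The simultaneous diagonalization in Lemma \ref{lma:start} is a
standard device in tensor decomposition \cite{LRA}.

\section{Proof of Theorem \ref{thm:cluster}}\label{sec:cluster}

We begin by restating the hypothesis on $\ol{C}$. As $\ol{C}$ has finitely
many theta hyperplanes, each of its theta characteristics has $h^0\leq1$. Thus
$2^g-1\leq2^f$, and $\ol{C}$ is ordinary. Its theta hyperplanes are then the
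nonzero logarithmic differentials, so in a suitable basis of $M/\fm M$ they
are exactly the points of $\BP^n(\BF_2)$. Conversely, an ordinary canonical
curve whose theta characteristics all have $h^0\leq1$ has exactly $2^g-1$
theta hyperplanes.

\begin{prp}\label{prp:generic}
The condition imposed on $\ol{C}$ holds on a dense open subset of
$\cM_g\otimes k$. If the moduli point of a complex curve lies on no proper
subvariety of $\cM_g$ defined over $\BQ$, then the curve becomes $2$-generic
under some field isomorphism $\BC\cong\BC_2$.
\end{prp}
\begin{proof}
A general curve over $k$ is ordinary, and its effective theta characteristics
have $h^0=1$ \cite[Proposition 3.1(1)]{LP}. Over the ordinary locus the
logarithmic differentials form a finite \'etale cover. It is therefore an open
condition that each nonzero one has $n$ distinct zeros. Since
$\cM_g\otimes k$ is irreducible, it suffices to find one ordinary curve with
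this last property, and we may take it hyperelliptic.

Consider $y^2+y=\sum_{i=0}^g1/(x-c_i)$ with general $c_i\in k$, and let $w_i$
be the ramification point over $c_i$. The form $dx$ has a double zero at each
$w_i$ and a double pole at both points over $\infty$. For a subset
$S\subset\{0,\dots,g\}$ of cardinality $2r>0$, put
$u_S=\prod_{i\in S}(x-c_i)$. Then $u_S'=v_S^2$, where the coefficients of $v_S$
are the square roots of the odd elementary symmetric functions of the $c_i$,
$i\in S$. So $v_S$ has degree $r-1$ and distinct roots, none of which is a
$c_i$. We get
\[
 \operatorname{div}(du_S/u_S)
 =2\Big(\sum_{i\notin S}w_i+\operatorname{div}_0(v_S)\Big),
\]
and the divisor in parentheses is reduced. These are $2^g-1$ different
logarithmic differentials, so the curve is ordinary and has the required
property.

The Hilbert scheme of smooth canonical curves is smooth over $\mathbb{Z}$.
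Hence the lifts to $R$ of a given $\ol{C}$ form an open polydisc. This
polydisc contains a point whose local coordinates are algebraically
independent over $\BQ$, which gives a $2$-generic curve lying over the generic
point of $\cM_g\otimes\BQ$. Finally, any two embeddings of $\BQ(\cM_g)$, one in
$\BC$ and one in $\BC_2$, are matched by an isomorphism of these fields, since
both are algebraically closed of the cardinality of the continuum.
\end{proof}

From now on $C$ is $2$-generic, and $l$ and $A$ are as in Theorem
\ref{thm:cluster}. The reduction $\ol{l}$ is a theta hyperplane of $\ol{C}$, so
$l$ has $n$ contact points, with distinct reductions. We regard them as
sections of $\cC$. We identify $A^*=\operatorname{Hom}_R(A,R)$ with the
annihilator of $l$ in $M^*$, and write $\|\cdot\|$ for the maximum norm on a
free $R$-module.

\begin{prd}\label{prd:expansion}
Let $p$ be a contact point of $l$. Let $t$ be a \emph{local parameter} at $p$,
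i.e.\ a generator of the ideal of $p$ in $\cO_{\cC,\ol{p}}$. Define
$x_r=x_r(p)\in A^*$ by
\[
 a/l=t^{-2}\sum_{r\geq0}a(x_r)\,t^r\qquad\text{for all }a\in A.
\]
Then $p=[x_0]$, and the subscheme $2p$ of $\cC$ is parametrized by
$[x_0+tx_1]$ modulo $t^2$. Replacing $t$ by $\mu t$, with $\mu\in R^\times$,
multiplies $x_r$ by $\mu^{2-r}$. As $p$ runs over the contact points, the
vectors $x_0(p)$ form a basis of $A^*$, and so do the vectors $x_1(p)$.
\end{prd}
\begin{proof}
Near $\ol{p}$ the section $l/t^2$ generates $\cO_\cC(1)$. In this
trivialization $l$ is $t^2$ and $a$ is $\sum a(x_r)t^r$. This gives all the
assertions but the last.

The last assertion can be checked on $\ol{C}$. Write
$\operatorname{div}\ol{l}=2D$, so that $h^0(D)=1$, and let $a\in A/\fm A$. If
$a(x_0(p))=0$ for all $p$, then $a\in H^0(K_{\ol{C}}-D)=k\ol{l}$, and so $a=0$.

Suppose next that $a(x_1(p))=0$ for all $p$. In characteristic $2$ the polar
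part of $d(a/\ol{l})$ at $\ol{p}$ is $a(x_1)t^{-2}dt$. So $d(a/\ol{l})$ is
regular and exact, and it vanishes because $\ol{C}$ is ordinary. Then
$a/\ol{l}$ is the square of an element of $H^0(\cO(D))=k$, and again $a=0$.
\end{proof}

\begin{lma}\label{lma:equations}
Every theta hyperplane in the cluster of $l$ has the form $l+4a$ with
$a\in A$. Such a hyperplane is a theta hyperplane if and only if
\begin{equation}\label{eq:tangency}
 a(x_1)^2-a(x_0)=4E_p(a)
\end{equation}
at every contact point $p$ of $l$. Here $E_p$ is a power series on $A$ whose
coefficients lie in $R$ and tend to $0$. The value $E_p(a)$ modulo $2^j$ can be
computed in $j^{O(1)}$ operations from $a(x_1),\dots,a(x_{j+1})$ modulo $2^j$.
\end{lma}
\begin{proof}
A hyperplane with reduction $\ol{l}$ can be written uniquely as $l+w$ with
$w\in\fm A$. The parameter $t$ identifies the points of $C$ that reduce to
$\ol{p}$ with $\fm$. On this disc the hyperplane cuts out the two zeros of
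$t^2+\sum_r w(x_r)t^r$. Thus $l+w$ is a theta hyperplane exactly when each of
these $n$ series has a double zero $\tau\in\fm$.

Suppose this is so, and that $\rho=\|w\|$ is nonzero. The vanishing of the
series gives $|\tau|^2\leq\rho$. The vanishing of its derivative gives
\[
 |w(x_1)|=\Big|2\tau+2w(x_2)\tau+\sum_{r\geq3}rw(x_r)\tau^{r-1}\Big|
 \leq\max\big(|2|\rho^{1/2},\rho^2\big).
\]
The $x_1(p)$ are a basis of $A^*$, so $|w(x_1(p))|=\rho$ for some $p$. Since
$\rho<1$, this forces $\rho\leq|4|$.

Now let $w=4a$ and $u_r=a(x_r)$. Any zero $\tau\in\fm$ lies in $2R$, so we
substitute $t=2s$. After division by $4$ the series becomes
\[
 \psi(s)=s^2+\sum_{r\geq0}2^ru_rs^r .
\]
We have $\frac12\psi'(s)=s+u_1+4S(s)$, where
$S(s)=\sum_{r\geq2}r2^{r-3}u_rs^{r-1}$ has coefficients in $R$. Hence $\psi$
has a unique critical point $s\in R$, the fixed point of the contraction
$s\mapsto-u_1-4S(s)$. The critical value is
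\[
 u_0-u_1^2+4E_p(a),\qquad\text{where}\quad
 E_p(a)=4S(s)^2+\sum_{r\geq2}2^{r-2}u_rs^r .
\]
It vanishes exactly when \eqref{eq:tangency} holds. To compute $E_p(a)$ modulo
$2^j$, it suffices to iterate the contraction $j$ times and to drop the terms
with $r\geq j+2$. In particular $E_p$ is congruent modulo $2^j$ to a polynomial
in $u_1,\dots,u_{j+1}$ with integer coefficients.
\end{proof}

\begin{proof}[Proof of part \ref{it:cluster} of Theorem \ref{thm:cluster}]
By Lemma \ref{lma:equations}, $W$ is the zero set of
\[
 \Phi:A\to R^n,\qquad
 \Phi(a)=\big(a(x_1(p))^2-a(x_0(p))-4E_p(a)\big)_p .
\]
Define a map $F$ from $A/\fm A$ to itself by requiring
$F(a)(x_0(p))=a(x_1(p))^2$ for all $p$. By Proposition-Definition
\ref{prd:expansion}, $F$ is well defined, Frobenius semilinear and bijective.
Its fixed points therefore form an $\BF_2$-space of dimension $n$ that spans
$A/\fm A$ over $k$ \cite[\S14]{Mu}. These fixed points are the zeros of
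$\ol{\Phi}$.

The differential of $\ol{\Phi}$ is everywhere the isomorphism
$a\mapsto(a(x_0(p)))_p$. By Hensel's lemma, each zero of $\ol{\Phi}$ lifts to
exactly one element of $W$. Moreover,
\[
 \|\Phi(a)-\Phi(b)\|=\|a-b\|\qquad\text{whenever }a\equiv b\bmod\fm .
\]
Since $\Phi$ is additive modulo $2$, we have $\Phi(a+b)\equiv0\bmod2$ for
$a,b\in W$. So the element of $W$ congruent to $a+b$ modulo $\fm$ is congruent
to it modulo $2$. This proves the assertions about $W$.

Every cluster thus has $2^n$ elements, and there are at most $2^g-1$ clusters.
The odd theta characteristics of $C$ give at least $N=2^n(2^g-1)$ theta
hyperplanes. Hence every theta hyperplane of $\ol{C}$ is the reduction of a
cluster.
\end{proof}

\begin{proof}[Proof of part \ref{it:det} of Theorem \ref{thm:cluster}]
For a contact point $p$, let $y(p)$ be the column vector with entries
$y_i=a_i(x_1(p))$. Congruent elements modulo $2$ have congruent squares modulo
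$4$, so \eqref{eq:tangency} gives
\[
 a_i(x_0)\equiv y_i^2,\qquad a_{ih}(x_0)\equiv(y_i+y_h)^2\pmod4 .
\]
Therefore $\Gamma(x_0(p))\equiv y(p)\,y(p)^{T}\bmod2$. Let $(\xi_p)$ be the
basis of $A$ dual to $(x_0(p))$, and let $Y$ be the matrix with columns $y(p)$.
By linearity,
\begin{equation}\label{eq:diagonal}
 \Gamma\equiv Y\operatorname{diag}(\xi_p)\,Y^{T}\pmod2 .
\end{equation}
The matrix $Y$ is invertible over $R$, because the $x_1(p)$ are a basis of
$A^*$. Taking determinants finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:algorithm}}\label{sec:algorithm}

The first task is to find coordinates in which the clusters can be seen. We
call a lattice $M'$ of linear forms \emph{balanced} if, in some basis of
$M'/\fm M'$, the theta hyperplanes of $C$ reduce to the points of
$\BP^n(\BF_2)$, each point occurring $2^n$ times. By Theorem
\ref{thm:cluster}, $M$ is balanced.

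\begin{lma}\label{lma:lattice}
Every balanced lattice is a scalar multiple of $M$. One can be found from the
unordered theta hyperplanes in an expected number $N\cdot g^{O(1)}$ of
operations.
\end{lma}
\begin{proof}
Let $M'$ be balanced, and scale it so that $M'\subset M$ and
$M'\not\subset\fm M$. Let $r\geq1$ be the rank of the map
$M'/\fm M'\to M/\fm M$. For each theta hyperplane, either its reduction in $M'$
lies in the kernel of this map, or its reduction in $M$ lies in the image. A
subspace of $k^g$ of dimension $d$ contains at most $2^d-1$ nonzero vectors of
$\BF_2^g$. Hence
\[
 2^g-1\leq(2^{g-r}-1)+(2^r-1).
\]
This forces $r=g$, and so $M'=M$.

To find $M$, choose $g$ theta hyperplanes $l_1,\dots,l_g$ at random. With
probability at least $\prod_{i\geq1}(1-2^{-i})>1/4$, their reductions are
independent. Suppose that they are. After scaling $M$, it has a basis
$c_1l_1,\dots,c_gl_g$ with $c_1=1$, in which each theta hyperplane reduces to
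a nonzero vector $\epsilon\in\BF_2^g$. We need only find the numbers $|c_i|$.

Write each theta hyperplane as $\sum b_il_i$. For fixed $i>1$ consider the $N$
ratios $|b_i/b_1|\in[0,\infty]$, assigning any value to $0/0$. Such a ratio is
at least $|c_i|$ if $\epsilon_i=1$, and at most $|c_i|$ if $\epsilon_1=1$. Each
of these two conditions holds for more than half of the hyperplanes. So
$|c_i|$ is the median of the ratios.

The resulting lattice can be tested. Rescale its basis by units so that some
theta hyperplane reduces to $(1:\dots:1)$. Then check that the reductions are
the points of $\BP^n(\BF_2)$, each occurring $2^n$ times. If any step fails,
choose new $l_i$. A lattice that passes the test is balanced, and each trial
passes with probability more than $1/4$.
\end{proof}

Let $l$ and $A$ be as in Theorem \ref{thm:cluster}. We say that a contact point
$p$ of $l$ is \emph{known to level $j$} if $x_0(p)$ and $x_1(p)$ are known
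modulo $2^j$ for some local parameter. This determines the subscheme $2p$ of
$\cC_j:=\cC\otimes R_j$. Note also that the cluster of $l$ modulo $2^{j+2}$
determines $W$ modulo $2^j$.

\begin{lma}\label{lma:start}
From $W$ modulo $4$, all the contact points of $l$ can be computed to level
$1$ in an expected number $2^n\cdot g^{O(1)}$ of operations.
\end{lma}
\begin{proof}
Going through $W$, we find the $a_i$ and the $a_{ih}$, and hence $\Gamma$
modulo $2$. Choose $x,x'\in A^*$ such that $\Gamma(x)$ is invertible and
$T=\Gamma(x')\Gamma(x)^{-1}$ has distinct eigenvalues modulo $\fm$. By
\eqref{eq:diagonal},
\[
 T\equiv Y\operatorname{diag}\big(\xi_p(x')/\xi_p(x)\big)\,Y^{-1}\pmod2 .
\]
So the requirement on $(\ol{x},\ol{x}')$ is the nonvanishing of a nonzero
polynomial of degree $n^2$. It holds with probability at least $1/2$ if the
coordinates are drawn at random from $2n^2$ elements of $R$ with distinct
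reductions.

The eigenvalues of $T$ differ by units, so its eigenspaces over $R_1$ are the
free modules $R_1y(p)$. This gives each $x_1(p)$ modulo $2$ up to a unit, which
we absorb into the local parameter. Then $a_i(x_0)\equiv a_i(x_1)^2\bmod2$
gives $x_0(p)$.
\end{proof}

The next two lemmas are the two halves of the iteration. The first passes from
contact points to the curve, and the second passes back.

\begin{lma}\label{lma:interpolate}
Choose one theta hyperplane in each cluster. Among their contact points there
is a set $P$ of $4n+1$ points with distinct reductions. For any such $P$, the
quartic forms over $R_j$ that vanish on the subschemes $2p$, $p\in P$, cut out
$\cC_j$ as a scheme.
\end{lma}
\begin{proof}
A logarithmic differential that vanishes at $q\in\ol{C}$ lies in
$H^0(K_{\ol{C}}-2q)$, which has dimension $g-2$. So $q$ lies on at most
$2^{g-2}-1$ theta hyperplanes of $\ol{C}$. The number of distinct contact
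points on $\ol{C}$ is therefore at least
\[
 n\,\frac{2^g-1}{2^{g-2}-1}>4n .
\]

Now consider the maps of free $R$-modules
\[
 \Sym^4M\longrightarrow H^0(\cC,\cO(4))\longrightarrow
 \bigoplus_{p\in P}H^0(2p,\cO(4)).
\]
Canonical curves are projectively normal in every characteristic, by Max
Noether's theorem \cite{SD}. So the first map is surjective modulo $\fm$, and
hence surjective. The second map is injective modulo $\fm$, since $\cO(4)$ has
degree $8n<2(4n+1)$. Hence it is a split injection. It follows that the kernel
of the composition over $R_j$ is $I_4\otimes R_j$, where $I_4$ is the module of
quartics containing $\cC$.

Projective normality and $H^1(2K_{\ol{C}})=0$ show that the ideal sheaf of
$\ol{C}$ is $4$-regular, and so generated by quartics. By flatness and
Nakayama's lemma, $I_4$ generates the ideal sheaf of $\cC$.
\end{proof}

\begin{lma}\label{lma:lift}
Let $j\geq1$. Suppose we know $\cC_j$, a contact point $p$ of $l$ to level $j$,
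and the elements $a_i,a_{ih}$ of $W$ modulo $2^{j+2}$. Then $p$ can be computed
to level $j+1$ in $(gj)^{O(1)}$ operations.
\end{lma}
\begin{proof}
Choose an affine coordinate $u$ that is \'etale on $\ol{C}$ at $\ol{p}$, and
take $t=u-u(p)$. Solving the equations of $\cC_j$ in power series in $t$, we
obtain $x_0,\dots,x_{j+1}$ modulo $2^j$. By Lemma \ref{lma:equations}, this
gives $4E_p(a)$ modulo $2^{j+2}$ for each of the given $a$.

Choose any $\tilde{x}\in A^*$ congruent to $x_1$ modulo $2^j$, and write
$x_1=\tilde{x}+2^jz$. Put $y_h=a_h(\tilde{x})$ and $z_h=a_h(z)$, and fix an
index $i$ for which $y_i$ is a unit. Replace $t$ by $\mu t$, where
$\mu=y_i/a_i(x_1)$. As $\mu\equiv1\bmod2^j$, none of the quantities computed so
far changes, and now $z_i=0$. We have to find the other $z_h$ modulo $2$.

The function $\varphi(a)=4E_p(a)-a(\tilde{x})^2$ is known modulo $2^{j+2}$ at
the given elements of $W$. By \eqref{eq:tangency},
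\begin{equation}\label{eq:phi}
 \varphi(a)=-a(x_0)+2^{j+1}a(\tilde{x})a(z)+2^{2j}a(z)^2
 \qquad\text{for }a\in W .
\end{equation}
For $h\neq i$, write $a_{ih}=\sum_m\gamma_ma_m$. The $\gamma_m$ are known modulo
$2^{j+2}$. Modulo $2$ we have $\gamma_i\equiv\gamma_h\equiv1$, and the other
$\gamma_m$ vanish. For a function $\chi$ on $W$ put
\[
 \delta_h\chi=\chi(a_{ih})-\sum_m\gamma_m\,\chi(a_m).
\]
The operator $\delta_h$ annihilates linear functions. On a product of two
linear functions, given by $v,v'\in A^*$, it satisfies
\[
 \delta_h\big(a(v)a(v')\big)\equiv a_i(v)a_h(v')+a_h(v)a_i(v')\pmod2 .
\]
Apply $\delta_h$ to \eqref{eq:phi}. The first term on the right disappears. The
last contributes a multiple of $2^{2j+1}$, hence of $2^{j+2}$. Since $z_i=0$,
what remains is
\[
 \delta_h\varphi\equiv2^{j+1}y_iz_h\pmod{2^{j+2}} .
\]
This determines every $z_h$ modulo $2$, and so $x_1$ modulo $2^{j+1}$. The
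equations $a_h(x_0)=a_h(x_1)^2-4E_p(a_h)$ then give $x_0$ modulo $2^{j+1}$.
\end{proof}

\begin{proof}[Proof of part \ref{it:curve} of Theorem \ref{thm:algorithm}]
The algorithm is as follows.
\begin{itemize}
\item Find $M$ by Lemma \ref{lma:lattice}, and sort the hyperplanes into
clusters.
\item Choose one hyperplane in each cluster, and compute its contact points to
level $1$ by Lemma \ref{lma:start}. Keep a set $P$ of $4n+1$ of these points
with distinct reductions.
\item If the points of $P$ are known to level $e$, compute $\cC_e$ by solving
the linear system of Lemma \ref{lma:interpolate}. If $e<j$, compute the points
of $P$ to level $e+1$ by Lemma \ref{lma:lift}, and repeat this step.
\end{itemize}
The first two steps take an expected number $N\cdot g^{O(1)}$ of operations,
and the third takes $(gj)^{O(1)}$ in all. To reach level $j$ we use the sets $W$
modulo $2^{j+1}$, that is, the hyperplanes modulo $2^{j+3}$.

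Two $2$-generic curves with the same theta hyperplanes thus have the same
lattice $M$ up to a scalar, and the same module $I_4\otimes R_j$ for every $j$.
As $I_4$ is a direct summand of $\Sym^4M$, they have the same $I_4$, and so
they are equal.
\end{proof}

\begin{proof}[Proof of part \ref{it:order} of Theorem \ref{thm:algorithm}]
By part \ref{it:curve}, the hyperplanes modulo $32$ give $\cC_2$. By Lemmas
\ref{lma:start} and \ref{lma:lift} they also give the contact points of every
theta hyperplane modulo $4$. Let $D_1,\dots,D_4$ be the contact divisors on
$\cC$ of four distinct theta hyperplanes. We claim that these form a syzygetic
tetrad if and only if some quadratic form over $R_2$ vanishes on the divisor
$D_1+\dots+D_4$ of $\cC_2$ and does not vanish identically on $\ol{C}$. This
condition is decided by linear algebra over $R_2$.

The line bundle $\cL=\cO_\cC(2)(-D_1-\dots-D_4)$ has trivial square. It defines
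a point $\alpha\in J(R)$ with $2\alpha=0$, where $J$ is the Jacobian of $\cC$,
and the tetrad is syzygetic exactly when $\alpha=0$. If $\alpha=0$, a
trivializing section of $\cL$ gives the required quadratic form, by projective
normality.

Conversely, such a form gives a section of $\cL$ on $\cC_2$ that is nonzero on
$\ol{C}$. As $\cL$ has degree $0$, this section vanishes nowhere. So $\alpha$ is
trivial modulo $4$, and it is a point of the formal group of $J$ with
coordinates $v\in4R^g$. Multiplication by $2$ in this group is $2v$ plus
integral terms of degree at least $2$. If $v\neq0$, then $\|v\|^2<\|2v\|$, and
so $2\alpha\neq0$. Hence $\alpha=0$, which proves the claim.

Finally, two different pairs of odd theta characteristics have the same
difference in $J[2]$ exactly when their union is a syzygetic tetrad. The
classes of this equivalence relation are the Steiner systems, divided into
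their pairs.
\end{proof}

\end{document}
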